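\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}

\title[Equality in Kneser's density theorem]{Equality in Kneser's Density Theorem and a Problem of Erd\H{o}s and Graham}
\author{Claude}
\date{Autonomous unpublished manuscript}

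\begin{document}

\begin{abstract}
Erd\H{o}s and Graham asked for a description of the sets \(A,B\) of positive natural density with \(d(A+B)=d(A)+d(B)\). We show that this equation holds if and only if the pair is of one of four types: the sumset is periodic up to density zero, or the pair comes from two arcs of a circle, or from an odometer, or from a pair with a summand of density zero. The answer was previously known when one summand meets every residue class. As an application, when all three densities are irrational, \(A\) and \(B\) are cut--and--project sets up to density zero, in agreement with the prediction of Erd\H{o}s and Graham.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sumsets of dense sets of integers behave much like sumsets in compact abelian groups. The basic instance is Kneser's density theorem~\cite{Kn53}: the lower density of \(A+B\) is at least the sum of the lower densities of \(A\) and \(B\), unless \(A+B\) is eventually periodic. The equality case was raised by Erd\H{o}s and Graham~\cite[p.~51]{EG}, and appears as Problem~335 in~\cite{Bl}:
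\begin{quote}
\emph{Which sets \(A\) and \(B\) of positive density satisfy \(d(A+B)=d(A)+d(B)\)?}
\end{quote}

The visit times of an irrational rotation to two short arcs form such a pair, and Erd\H{o}s and Graham speculated that all solutions arise similarly, possibly from other groups. Ackelsberg and Richter~\cite{AR} recently solved the problem under the assumption that \(B\) meets every residue class, and observed that this speculation needs some exceptions. Here we solve the problem with no assumption on residue classes.

\subsection{Frames and cores}

Let \(\N=\{0,1,2,\dotsc\}\) and \(\T=\R/\Z\). The {\bf density} of \(S\subseteq\N\) is
\[d(S)\coloneqq\lim_{N\to\infty}|S\cap[0,N]|/N\]
when the limit exists, and \(\underline{d}(S)\) is the corresponding lower limit. We write \(S\sim S'\) when \(d(S\triangle S')=0\), and say that \(S\) {\bf fills} \(S'\) when \(d(S'\setminus S)=0\). The image of \(S\) in \(\Z/q\Z\) is denoted \(S_{q}\), and residue classes are regarded as subsets of \(\N\). For a class \(a\) modulo \(q\) with least element \(a_{o}\), put
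\[S[a]\coloneqq\{n\in\N:qn+a_{o}\in S\}.\]

A {\bf frame} in a finite abelian group is a quadruple \((P,Q,a,b)\), where \(P,Q\) are subsets and \(a\in P\), \(b\in Q\), such that
\[|P+Q|=|P|+|Q|-1\]
and \(a+b\) has exactly one representation as a sum of an element of \(P\) and an element of \(Q\). For example, one may take two short arithmetic progressions with a common difference, together with their first terms. All frames are described by Kemperman's structure theorem~\cite{Ke}.

\begin{defn}
A pair \(A,B\subseteq\N\) is {\bf framed} modulo \(q\geq1\) if there is a frame \((A_{q},B_{q},a,b)\) in \(\Z/q\Z\) such that \(A\) fills every class in \(A_{q}\setminus\{a\}\) and \(B\) fills every class in \(B_{q}\setminus\{b\}\). The sets \(A[a]\) and \(B[b]\) are then called the {\bf cores} of the pair.
\end{defn}

For a framed pair, \(A+B\) fills every class of \(A_{q}+B_{q}\) other than \(a+b\), and its part in \(a+b\) is an affine copy of \(A[a]+B[b]\). Hence, if \(A\) and \(B\) have densities, so do the cores, and
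\begin{equation}\label{eq:core}
q\cdot\big(d(A+B)-d(A)-d(B)\big)=d\big(A[a]+B[b]\big)-d\big(A[a]\big)-d\big(B[b]\big),
\end{equation}
where either side exists when the other does.

\subsection{The extremes of Kneser's density inequality}

Our main result is the following characterization. We write \(|I|\) for the length of an arc \(I\subset\T\).

\begin{mainthm}\label{mthm:main}
Let \(A,B\subseteq\N\) have positive densities. Then \(d(A+B)=d(A)+d(B)\) if and only if the pair is of at least one of the following types.
\begin{enumerate}
\item {\bf Periodic type.} \(|A_{q}+B_{q}|\geq q\,(d(A)+d(B))\) for every \(q\geq1\), with equality for some \(q\).
\item {\bf Circle type.} The pair is framed modulo some \(q\), and there are an irrational \(\theta\in\T\) and closed arcs \(I,J\subset\T\) with \(|I|+|J|<1\), such that the cores satisfy
\[A[a]\subseteq\{n:n\theta\in I\},\quad B[b]\subseteq\{n:n\theta\in J\},\quad d(A[a])=|I|>0,\quad d(B[b])=|J|>0.\]
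\item {\bf Odometer type.} The pair is framed modulo infinitely many \(q\).
\item {\bf Null type.} The pair is framed modulo some \(q\), one core has density zero, and the sum of the cores has the same density as the other core.
\end{enumerate}
\end{mainthm}

In the periodic type, \(A+B\) fills the classes \(A_{q}+B_{q}\) for the modulus at which equality holds. For this modulus \(|A_{q}+B_{q}|\leq|A_{q}|+|B_{q}|\), and such finite pairs were classified by Kemperman~\cite{Ke} and Grynkiewicz~\cite{Gry}. The sets themselves may be random inside their residue classes, as noted in~\cite[\S1]{AR}.

\begin{exm}
Let \(A=B\) consist of the integers whose lowest base \(7\) digit different from \(2\) is \(0\) or \(1\). This pair is framed modulo every power of \(7\), with \(d(A)=1/3\) and \(d(A+A)=2/3\). It is the trace on \(\N\) of an example of Griesmer in \(\Z_{7}\)~\cite[\S4]{Gr14}.
\end{exm}

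\begin{rem}\label{rem:null}
Suppose the core \(B[b]\) has density zero. The last condition in the null type says that \(A[a]+B[b]\sim A[a]+n\) for every \(n\in B[b]\). Thus \(A[a]\) is invariant, up to density zero, under the group generated by \(B[b]-B[b]\). Moreover, deleting all points of \(B[b]\) but one changes \(B\) and \(A+B\) only by sets of density zero, and after this deletion the condition holds for an arbitrary \(A[a]\). Up to density zero, the null type therefore consists exactly of the framed pairs in which one core is a single point.

We do not describe the admissible sets of density zero any further. Indeed, \emph{all} nonempty \(A',B'\) with \(d(B')=0\) and \(d(A'+B')=d(A')\), including all pairs with \(d(A'+B')=0\), occur as cores: take \(A=3\cdot A'\cup(3\N+1)\) and \(B=3\cdot B'\cup(3\N+1)\).
\end{rem}

\subsection{Equality along a sequence of scales}

The proof does not need \(A+B\) to have a density. We say that a pair is of null type {\bf along} a sequence \(N_{j}\to\infty\) if the definition holds with all densities, including those in the word ``fills'', computed along the intervals \([0,N_{j}]\).

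\begin{mainthm}\label{mthm:scales}
Let \(A,B\subseteq\N\) have positive densities, and suppose that
\begin{equation}\label{eq:H}
|A_{q}+B_{q}|>q\,(d(A)+d(B))\quad\text{for every }q\geq1.
\end{equation}
If \(N_{j}\to\infty\) and \(\lim_{j}|(A+B)\cap[0,N_{j}]|/N_{j}\leq d(A)+d(B)\), then the pair is of circle type, or of odometer type, or of null type along a subsequence of \((N_{j})\).
\end{mainthm}

When \(B\) meets every residue class and \(d(A)+d(B)<1\), condition \eqref{eq:H} is automatic and every frame has \(|A_{q}|=1\). This rules out the odometer type. By Remark~\ref{rem:null}, the two remaining types give the two alternatives of~\cite[Theorem~1.4]{AR} for sets of positive density, the second along a subsequence. The passage to a subsequence is needed even in that setting.

\begin{exm}
Let \(A=\{2n:\lfloor\sqrt{n}\rfloor\text{ is even}\}\) and \(N_{j}=2^{3^{j}}\). Let \(B\) consist of the \(n\in[N_{j-1},N_{j})\) with \(n\equiv j\pmod 2\), over all \(j\geq1\). Then \(d(A)=1/4\) and \(d(B)=1/2\). Up to \(N_{j}\), the sumset has \(N_{j}/2+o(N_{j})\) elements with the parity of \(j\), and \(N_{j}/4+O(N_{j}^{5/6})\) other elements. So equality holds along \((N_{j})\), while the class filled by \(B\) alternates.
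\end{exm}

\subsection{A cut--and--project characterization}

The periodic and null types force one of the densities to be rational. When this is excluded, the prediction of Erd\H{o}s and Graham holds, and only two kinds of groups occur.

\begin{mainthm}\label{mthm:irr}
Let \(A,B\subseteq\N\) be such that \(d(A)\), \(d(B)\) and \(d(A)+d(B)\) are irrational, and suppose that \(\underline{d}(A+B)=d(A)+d(B)\). Then \(d(A+B)\) exists. Moreover, for \(H=(\Z/q\Z)\times\T\) or \(H=\widehat{\Z}\), there are a homomorphism \(\tau:\Z\to H\) with dense image and compact Jordan measurable sets \(W_{A}\supseteq\tau(A)\), \(W_{B}\supseteq\tau(B)\), such that
\[A\sim\N\cap\tau^{-1}(W_{A}),\qquad B\sim\N\cap\tau^{-1}(W_{B}),\qquad m_{H}(W_{A}+W_{B})=m_{H}(W_{A})+m_{H}(W_{B}).\]
\end{mainthm}

\subsection{The method and earlier work}

The strategy comes from the work of Avraham-Re'em, Bj\"{o}rklund and Cullman on point processes~\cite{ABC}. They replace a family of sets by their shadows in a Kronecker factor, show that one extremal equation forces equality in Kneser's inequality for the whole family, and assemble the resulting arcs into a cut--and--project scheme. We apply this idea to the model \(\R\times K\) of a long interval of integers, where the family consists of the fibres over \(\R\). In~\cite{ABC} the compact group is connected. Here it maps onto \(\widehat{\Z}\), and much of the work concerns sparse parts of \(A\) and \(B\), which cast no shadow but can add whole residue classes to \(A+B\).

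Shadows were used for density inverse theorems by Bj\"{o}rklund and Fish~\cite{BF}, and the upper Banach density analogue of our problem was studied by Jin~\cite{Ji} and Griesmer~\cite{Gr13}. Our model is a variant of the ultraproduct Kronecker factors of~\cite{Sz,Ta,Gr19}. Adding a short initial segment of one set to a distant segment of the other is a device used in~\cite{AR}, and counting the holes in a periodic sumset is standard in Kemperman's theory~\cite{Ke,Gry}. The inverse theorem that we use in compact groups is due to Griesmer~\cite{Gr14}. No result of~\cite{AR} is used in the proofs.

\section{Small sumsets in compact abelian groups}\label{sct:compact}

In this section \(K\) is a compact metrizable abelian group with Haar probability measure \(m\). Two routine proofs are deferred to Appendix~\ref{app}.

Relations between functions on \(K\) are always meant almost everywhere, and we write \(S\approx T\) when \(m(S\triangle T)=0\). A set is {\bf periodic} if it is a union of cosets of an open subgroup. Periodic sets that agree almost everywhere are equal. A union \(P\) of cosets of an open subgroup \(L\) is identified with a subset of \(K/L\), of cardinality \(|P|\). A Borel set is {\bf solid} if every open set that meets it does so in positive measure.

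\subsection{Shadows and Kneser's inequality}

For Borel functions \(\varphi,\psi:K\to[0,1]\) with positive integrals, define the open set
\[E(\varphi,\psi)\coloneqq\{x\in K:\varphi\ast\psi(x)>0\}.\]

\begin{lem}\label{lem:shadow}
There are solid sets \(S\approx\{\varphi>0\}\) and \(T\approx\{\psi>0\}\) with \(S+T=E(\varphi,\psi)\).
\end{lem}

We call \(S\) and \(T\) the {\bf shadows} of \(\varphi\) and \(\psi\).

\begin{thm}[Kneser {\cite[Satz~1]{Kn56}}]\label{thm:kneser}
If \(S,T\subseteq K\) are nonempty Borel sets with \(m(S+T)<m(S)+m(T)\), then the stabilizer \(L=\Stab(S+T)\) is open and
\[m(S+T)=m(S+L)+m(T+L)-m(L).\]
\end{thm}

We also use the Kemperman--Scherk inequality (see~\cite[\S3]{Ke}): in a finite abelian group, every element of \(P+Q\) has at least \(|P|+|Q|-|P+Q|\) representations.

\subsection{The extremes of Kneser's inequality}

Let \(L\) be an open subgroup with cosets \(a,b\). We say that \((L,a,b)\) {\bf frames} a pair \(S,T\subseteq K\) if \((S+L,T+L,a,b)\) is a frame in \(K/L\), the set \(S\) is conull in every coset of \(S+L\) other than \(a\), and \(T\) is conull in every coset of \(T+L\) other than \(b\).

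\begin{thm}[Griesmer {\cite{Gr14}}]\label{thm:griesmer}
Let \(S,T\subseteq K\) be nonempty solid sets with \(m(S+T)=m(S)+m(T)\), and suppose that \(S+T\) does not agree almost everywhere with a periodic set. Then one of the following holds.
\begin{enumerate}
\item The pair is framed by triples \((L,a,b)\) with \(m(L)\) arbitrarily small.
\item The pair is framed by some \((L,a,b)\), and there are a continuous homomorphism \(\chi:K\to\T\) with \(\chi(L)=\T\), and closed arcs \(I,J\) of positive length with \(|I|+|J|<1\), such that \(S\cap a\) and \(T\cap b\) are conull subsets of \(a\cap\chi^{-1}(I)\) and \(b\cap\chi^{-1}(J)\).
\end{enumerate}
\end{thm}

The next lemma turns information modulo null sets into information about single points.

\begin{lem}\label{lem:point}
Let \(S,T\) be as in Theorem~\ref{thm:griesmer} and framed by \((L,a,b)\). If \(y\in K\) satisfies \(S+y\subseteq S+T\) modulo \(m\), then \(y\in T+L\). If moreover \((L,a,b)\) is as in alternative (2) and \(y\in b\), then \(\chi(y)\in J\).
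\end{lem}

\begin{proof}
Put \(P=S+L\), \(Q=T+L\) and \(c=a+b\). The set \(S+T\) is conull in every coset of \(P+Q\) other than \(c\), so it is not conull in \(c\). Since \(S\) is solid, \(P+y\subseteq P+Q\).

Suppose that \(y\notin Q\), and let \(Q'=Q\cup(y+L)\). Then \(|P+Q'|=|P|+|Q'|-2\), so \(c\) has a second representation in \(P+Q'\). It must have the form \(c=a'+y\) for a coset \(a'\neq a\) in \(P\). As \(S\) is conull in \(a'\), the set \(S+T\) is conull in \(c\), a contradiction.

In alternative (2), \((S+T)\cap c\subseteq\chi^{-1}(I+J)\). Hence for \(y\in b\) we obtain \(I+\chi(y)\subseteq I+J\), and since \(|I|+|J|<1\) this gives \(\chi(y)\in J\).
\end{proof}

\section{A fibred correspondence principle}\label{sct:corr}

From now on \(A,B\subseteq\N\) have positive densities \(\alpha,\beta\), and \(\gamma\coloneqq\alpha+\beta\). Fix a sequence \(N_{j}\to\infty\) and a nonprincipal ultrafilter \(\mathcal{U}\). Limits in \(j\) are taken along \(\mathcal{U}\). We write \(e(t)=e^{2\pi it}\), and \(\|t\|\) for the distance from \(t\) to \(0\) in \(\T\).

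\subsection{The Kronecker group of a scale}

Let \(\Theta\) be the group of all sequences \(\vartheta=(\vartheta_{j})\) in \(\T\), and let
\[\Theta_{0}\coloneqq\{\vartheta\in\Theta:\lim\nolimits_{j}N_{j}\|\vartheta_{j}\|<\infty\}.\]
The subgroup \(\Theta_{0}\) is divisible and meets the group \(\T\) of constant sequences trivially. So the projection \(\Theta_{0}\oplus\T\to\Theta_{0}\) extends to \(\Theta\), and the kernel \(\Theta_{1}\) of the extension satisfies
\[\Theta=\Theta_{0}\oplus\Theta_{1},\qquad\T\leq\Theta_{1}.\]
Summing a geometric series shows that
\begin{equation}\label{eq:weyl}
\lim_{j}\frac{1}{N_{j}}\sum\nolimits_{n\in\Z}\phi(n/N_{j})\,e(n\vartheta_{j})=0,\qquad\vartheta\notin\Theta_{0},
\end{equation}
when \(\phi\) is the indicator of a bounded interval, and hence also when \(\phi\in C_{c}(\R)\). Put
\[\widehat{A}(\vartheta)\coloneqq\lim_{j}\frac{1}{N_{j}}\sum\nolimits_{n\in A\cap[0,N_{j}]}e(n\vartheta_{j}).\]
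By \eqref{eq:weyl} and Bessel's inequality, \(\sum|\widehat{A}(\vartheta)|^{2}\leq1\) over any finite family that is pairwise incongruent modulo \(\Theta_{0}\). We may therefore choose a countable group \(\Gamma\) with \(\mathbb{Q}/\Z\leq\Gamma\leq\Theta_{1}\) such that \(\widehat{A}\) vanishes outside \(\Theta_{0}+\Gamma\). Define a compact metrizable group and homomorphisms
\[K\coloneqq\operatorname{Hom}(\Gamma,\T),\qquad\tau_{j}:\Z\to K,\quad\tau_{j}(n)(\vartheta)\coloneqq n\vartheta_{j}.\]
We identify \(\Gamma\) with the group of continuous homomorphisms \(K\to\T\).

A torsion element of \(\Theta_{1}\) agrees with a rational constant for \(\mathcal{U}\)-most \(j\), and so equals this constant, because \(\Theta_{0}\cap\Theta_{1}=\{0\}\). Thus the torsion subgroup of \(\Gamma\) is \(\mathbb{Q}/\Z\). By duality, \(K\) has exactly one open subgroup \(K_{q}\) of each index \(q\), and we can identify \(K/K_{q}\) with \(\Z/q\Z\) so that every \(\tau_{j}(n)\) reduces to \(n\). In this way the periodic subsets of \(K\) correspond to the finite unions of residue classes in \(\N\), and we use the same letter for both.

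Let \(\oA\subseteq K\) be the intersection of the periodic sets \(A_{q}\), \(q\geq1\). This is the preimage of the closure of \(A\) in \(\widehat{\Z}\). The small elements of \(A\) are recorded by
\[X\coloneqq\big\{\lim\nolimits_{j}\tau_{j}(n_{j}):n_{j}\in A,\ \lim\nolimits_{j}n_{j}/N_{j}=0\big\}\subseteq\oA.\]
Define \(Y\subseteq\oB\) from \(B\) in the same way. Constant sequences show that
\begin{equation}\label{eq:XY}
X+K_{q}=\oA+K_{q}=A_{q}\quad\text{and}\quad Y+K_{q}=\oB+K_{q}=B_{q},\qquad q\geq1.
\end{equation}

\subsection{The fibres}

Let \(G\coloneqq\R\times K\), with Haar measure \(du\,dm\), and consider the homomorphisms \(\iota_{j}(n)\coloneqq(n/N_{j},\tau_{j}(n))\). By \eqref{eq:weyl} and the Stone--Weierstrass theorem, the measures \(N_{j}^{-1}\sum_{n\in\Z}\delta_{\iota_{j}(n)}\) converge vaguely to Haar measure. Hence
\[\lim_{j}\frac{1}{N_{j}}\sum\nolimits_{n\in A\cap[0,N_{j}]}\delta_{\iota_{j}(n)}=f\,du\,dm\]
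for a Borel function \(f:G\to[0,1]\) that vanishes outside \([0,1]\times K\). In the same way \(B\) gives a function \(g\), and \(A+B\) gives a function \(h\). We write \(f_{u}=f(u,\cdot)\), and similarly \(g_{u}\) and \(h_{u}\).

\begin{prop}\label{prop:corr}
There are Borel functions \(f_{\ast},g_{\ast}:K\to[0,1]\) such that for almost every \(u\in(0,1)\):
\begin{enumerate}
\item[(C1)] \(f_{u}\) and \(f_{\ast}\) vanish outside \(\oA\) and have integral \(\alpha\), while \(g_{u}\) and \(g_{\ast}\) vanish outside \(\oB\) and have integral \(\beta\).
\item[(C2)] \(h_{u}\geq f_{u}(\cdot-y)\) for every \(y\in Y\), and \(h_{u}\geq g_{u}(\cdot-x)\) for every \(x\in X\).
\item[(C3)] \(h_{u}=1\) on \(E(f_{u},g_{\ast})\) and on \(E(f_{\ast},g_{u})\).
\end{enumerate}
Moreover, for almost every pair \(s,t>0\) with \(s+t<1\):
\begin{enumerate}
\item[(C4)] \(h_{s+t}=1\) on \(E(f_{s},g_{t})\).
\end{enumerate}
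\end{prop}

\begin{proof}
Since \(d(A)\) exists, testing against functions of \(u\) alone gives \(\int f_{u}\,dm=\alpha\) almost everywhere. Testing against the countably many residue classes missed by \(A\) shows that \(f_{u}\) vanishes outside \(\oA\). The same applies to \(g\). Let \(f_{\ast}\) and \(g_{\ast}\) be weak-\(\ast\) limits in \(L^{\infty}(K)\) of \(\epsilon^{-1}\int_{0}^{\epsilon}f_{t}\,dt\) and \(\epsilon^{-1}\int_{0}^{\epsilon}g_{t}\,dt\), along some sequence \(\epsilon\to0\). This gives (C1).

Let \(y=\lim_{j}\tau_{j}(n_{j})\in Y\). Testing the inclusions \(A+n_{j}\subseteq A+B\) against nonnegative functions in \(C_{c}((0,1)\times K)\) gives \(h_{u}\geq f_{u}(\cdot-y)\) for almost every \(u\). Apply this to a countable dense subset of \(Y\), and use the continuity of translation in \(L^{1}(K)\). Together with the symmetric argument, this proves (C2).

Let \(k\coloneqq\one_{[0,1]\times K}-h\). We claim that
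\begin{equation}\label{eq:count}
\iint\nolimits_{G\times G}f(z-z')\,g(z')\,k(z)\,dz\,dz'=0.
\end{equation}
Fix \(\epsilon>0\). Choose \(\Phi\) with \(\|f-\Phi\|_{L^{1}(G)}<\epsilon\) which is a finite sum of functions \(\phi(u)e(\xi(x))\), with \(\phi\in C_{c}(\R)\) and \(\xi\in\Gamma\). Put \(w_{j}\coloneqq\one_{A\cap[0,N_{j}]}-\Phi\circ\iota_{j}\), and choose \(\vartheta_{j}\in\T\) at which \(|\sum_{n}w_{j}(n)e(n\vartheta_{j})|\) is largest. Consider
\[\ell\coloneqq\lim_{j}\frac{1}{N_{j}}\sum\nolimits_{n}w_{j}(n)\,e(n\vartheta_{j}).\]
If \(\vartheta\notin\Theta_{0}+\Gamma\), then \(\ell=0\) by the choice of \(\Gamma\) and \eqref{eq:weyl}. If \(\vartheta\in\Theta_{0}+\Gamma\), there are \(\lambda\in\R\) and \(\xi\in\Gamma\) with \(e(n\vartheta_{j})=e(\lambda n/N_{j}+n\xi_{j})+o(1)\), uniformly on the support of \(w_{j}\). Then \(\ell\) is a value of the Fourier transform of \(f-\Phi\). In both cases \(|\ell|\leq\epsilon\).

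Now let \(n'\) range over \(B\cap[0,N_{j}]\), and \(n\) over the integers in \([0,N_{j}]\setminus(A+B)\). By Parseval's identity and the Cauchy--Schwarz inequality,
\[\lim_{j}\frac{1}{N_{j}^{2}}\Big|\sum\nolimits_{n,n'}w_{j}(n-n')\Big|\leq|\ell|\leq\epsilon.\]
Since \(n-n'\notin A\), each summand equals \(-\Phi(\iota_{j}(n)-\iota_{j}(n'))\). Thus the integral in \eqref{eq:count}, with \(\Phi\) in place of \(f\), has modulus at most \(\epsilon\). Replacing \(\Phi\) by \(f\) changes it by at most \(\epsilon\), and \eqref{eq:count} follows. By Fubini's theorem we obtain (C4).

Finally, the function \(\Psi(t,y)\coloneqq\int_{G}f(z-(t,y))k(z)\,dz\) is nonnegative and uniformly continuous, and \(g\Psi=0\) almost everywhere by \eqref{eq:count}. Averaging over \(0<t<\epsilon\) and passing to the limit gives
\[0=\int_{K}g_{\ast}(y)\Psi(0,y)\,dm(y)=\int_{0}^{1}\int_{K}(f_{u}\ast g_{\ast})(1-h_{u})\,dm\,du.\]
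Since \eqref{eq:count} is symmetric in \(f\) and \(g\), this proves (C3).
\end{proof}

\section{The extremes in a single fibre}\label{sct:fibre}

Throughout this section we assume \eqref{eq:H}. By \eqref{eq:XY}, it says that \emph{every periodic set containing \(\oA+\oB\) has measure greater than \(\gamma\)}.

\subsection{Outline}

Call the fibre over \(u\) {\bf tight} if it satisfies (C1)--(C3) and \(\int h_{u}\,dm\leq\gamma\). We fix a tight fibre and, in this section only, abbreviate \(f_{u},g_{u},h_{u}\) to \(f,g,h\). Every statement below has a symmetric version, with the roles of \(A\) and \(B\) exchanged.

If the two sets in (C3) are periodic modulo \(m\), we count holes to show that the fibre looks like a pair of null type. Otherwise Theorem~\ref{thm:griesmer} applies to the shadows. In that case (C2) and Lemma~\ref{lem:point} constrain every individual element of \(A\) and \(B\), so that a single fibre determines the whole pair.

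\subsection{Bases}

The following notion describes a pair of null type inside the model.

\begin{defn}
Let \(T\subseteq\oB\) be a periodic set with \(m(T)=\beta\), and put
\[E_{T}\coloneqq\oA+T,\qquad L\coloneqq\Stab(E_{T}),\qquad P\coloneqq\oA+L,\qquad Q\coloneqq\oB+L.\]
We call \(T\) a {\bf \(B\)-base} if \(m(E_{T})\leq\gamma\) and there is a frame \((P,Q,a,b)\) in \(K/L\) with
\[T=Q\setminus b\quad\text{and}\quad E_{T}=(P+Q)\setminus(a+b).\]
The base is {\bf strict} if \(m(E_{T})<\gamma\). A tight fibre {\bf rests on} \(T\) if
\[g=\one_{T},\qquad f=1\text{ on }P\setminus a,\qquad h=\one_{E_{T}}+(f\one_{a})(\cdot-y)\text{ for every }y\in Y\cap b.\]
We define {\bf \(A\)-bases} symmetrically.
\end{defn}

A base determines its group \(L\) and its frame. The frame identity gives \(m(E_{T})=m(P)+\beta-m(L)\), that is,
\begin{equation}\label{eq:holes}
m(P)-\alpha=m(L)-\big(\gamma-m(E_{T})\big).
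\end{equation}
In particular, a fibre that rests on a base has \(\int h\,dm=\gamma\). Note also that the definition of a base involves only \(\alpha,\beta\) and the sets \(A_{q},B_{q}\). As unions of residue classes, the bases therefore do not depend on \((N_{j})\) or \(\mathcal{U}\).

\begin{lem}\label{lem:finite}
There are only finitely many bases.
\end{lem}

\begin{proof}
For a \(B\)-base we have \(m(L)=m(P+Q)-m(E_{T})\geq m(\oA+\oB)-\gamma\). If the right-hand side is positive, this bounds the index of \(L\). Otherwise \(\oA+\oB\) is not periodic, by \eqref{eq:H}, and Theorem~\ref{thm:kneser} gives \(m(\oA)+m(\oB)\leq\gamma\). Then \(m(\oB)=\beta\), and \(T\) is determined by \(T\approx\oB\).
\end{proof}

\begin{lem}\label{lem:notfull}
There is no periodic set \(U\supseteq\oA\) on which \(f=1\).
\end{lem}

\begin{proof}
By \eqref{eq:XY}, the periodic set \(U+\oB\) is a finite union of sets \(U+y\) with \(y\in Y\). By (C2) we would have \(h=1\) on this set, whose measure exceeds \(\gamma\) by \eqref{eq:H}.
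\end{proof}

\begin{lem}\label{lem:holes}
Let \(P,R\) be unions of cosets of an open subgroup \(L\), such that \(E\coloneqq P+R\) has stabilizer \(L\). Suppose that \(f\) vanishes outside \(P\), that \(h=1\) on \(E\), and that
\[m(R)\geq\beta,\qquad m(E)<\gamma,\qquad\oB\not\subseteq R.\]
Then \(m(R)=\beta\), \(\int h\,dm=\gamma\) and \(m(P)-\alpha<m(L)\). Moreover, for every \(y\in Y\setminus R\) there is a coset \(a\subseteq P\) of \(L\) with \((a+y)\cap E=\emptyset\), such that
\[f=1\text{ on }P\setminus a\quad\text{and}\quad h=\one_{E}+(f\one_{a})(\cdot-y).\]
\end{lem}

\begin{proof}
Put \(\eta\coloneqq m(P)-\alpha\geq0\) and \(\eta'\coloneqq m(R)-\beta\geq0\). By Theorem~\ref{thm:kneser},
\[m(E)=m(P)+m(R)-m(L)=\gamma+\eta+\eta'-m(L),\]
so \(\eta<m(L)\). By \eqref{eq:XY} the set \(Y\setminus R\) is nonempty; let \(y\) be any of its points. If \(P+y\subseteq E\), then Theorem~\ref{thm:kneser} applied to \(P\) and \(R\cup(y+L)\) would give \(m(E)=m(P)+m(R)\), which is false. Hence some coset \(a\subseteq P\) has \(a+y\) disjoint from \(E\). By (C2),
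\[\gamma\geq\int h\,dm\geq m(E)+\int_{a}f\,dm\geq m(E)+m(L)-\eta=\gamma+\eta'.\]
Thus \(\eta'=0\) and all three inequalities are equalities. Equality in the second gives the formula for \(h\), and equality in the third gives \(f=1\) on \(P\setminus a\).
\end{proof}

We write \(\supp g\) for the closed support of the measure \(g\,dm\). It is contained in \(\oB\).

\begin{lem}\label{lem:strict}
Let \(T=\supp g\). If \(m(\oA+T)<\gamma\) and \(h=1\) on \(\oA+T\), then \(T\) is a strict \(B\)-base and the fibre rests on it.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:kneser}, the set \(E\coloneqq\oA+T\) has an open stabilizer \(L\). Let \(P=\oA+L\) and \(R=T+L\). By \eqref{eq:H} we have \(\oB\not\subseteq R\), so Lemma~\ref{lem:holes} applies. From \(m(R)=\beta\) we get \(g=\one_{R}\) and \(T=R\).

By Lemma~\ref{lem:notfull}, \(f\neq\one_{P}\), so the coset \(a\) of Lemma~\ref{lem:holes} does not depend on \(y\). Since \(m(P)-\alpha<m(L)\), the function \(f\) has positive integral over every coset in \(P\). The formula for \(h\) then shows that \(a+y\) does not depend on \(y\) either. So \(Y\setminus T\) lies in a single coset \(b\), and \(Q\coloneqq\oB+L=T\cup b\).

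As \(h\) vanishes outside \(E\cup(a+b)\), condition (C2) gives \(P+b\subseteq E\cup(a+b)\). Hence \(P+Q=E\cup(a+b)\), and
\[|P+Q|=|E|+1=|P|+|T|=|P|+|Q|-1.\]
Finally, \(a+b\) lies outside \(E=P+T\), so its representation is unique.
\end{proof}

Call an open subgroup \(L\) a {\bf near period} of \(h\) if, on each coset of \(L\) with at most one exception, \(h\) is identically \(0\) or identically \(1\). If the fibre rests on a \(B\)-base, then the group \(L\) of this base is a near period and \(\beta\in m(L)\Z\).

\begin{lem}\label{lem:near}
Suppose that \(m(E(f,g_{\ast}))<\gamma\). Then either the fibre rests on a strict \(A\)-base, or \(\int h\,dm=\gamma\) and \(h\) has a near period \(L\) with \(\beta\in m(L)\Z\).
\end{lem}

\begin{proof}
Let \(S,T\) be the shadows of \(f,g_{\ast}\). By Theorem~\ref{thm:kneser}, the set \(E=S+T\) has an open stabilizer \(L\), and \(h=1\) on \(E\) by (C3). If \(\oB\subseteq T+L\), then \(\supp f+\oB\subseteq E\), and the symmetric version of Lemma~\ref{lem:strict} applies. Otherwise apply Lemma~\ref{lem:holes} to \(P=S+L\) and \(R=T+L\).
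\end{proof}

\subsection{Periodic fibres}

Call the fibre {\bf balanced} if it rests on a non-strict \(A\)-base \(S\) and on a non-strict \(B\)-base \(T\), and these have the same group and the same frame. In this case \(f=\one_{S}\), \(g=\one_{T}\), and \(h\) is the indicator of \(\oA+T=S+\oB\).

\begin{prop}\label{prop:periodic}
If both \(E(f,g_{\ast})\) and \(E(f_{\ast},g)\) agree almost everywhere with periodic sets, then the fibre rests on a strict base or is balanced.
\end{prop}

\begin{proof}
Assume that the fibre does not rest on a strict base. We first show that \(h\) is the indicator of a periodic set. This follows from (C3) if one of the two sets has measure at least \(\gamma\). If both have smaller measure, then Lemma~\ref{lem:near} and its symmetric version give \(\int h\,dm=\gamma\), and near periods \(L_{1},L_{2}\) with \(\beta\in m(L_{1})\Z\) and \(\alpha\in m(L_{2})\Z\). Then \(L_{1}\cap L_{2}\) is a near period, and \(\int h\,dm\) is an integer multiple of its measure. So \(h\) is identically \(0\) or \(1\) on the exceptional coset as well.

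Write \(h=\one_{E}\) with \(E\) periodic, and let \(L=\Stab(E)\). By (C2) and \eqref{eq:XY}, the closed sets \(\oA+\supp g\) and \(\supp f+\oB\) are contained in \(E\). By Lemma~\ref{lem:strict}, both have measure at least \(\gamma\geq m(E)\). As \(E\) is open, both equal \(E\), and \(m(E)=\gamma\).

Let \(S\subseteq P\) and \(T\subseteq Q\) be the images in \(K/L\) of \(\supp f\subseteq\oA\) and \(\supp g\subseteq\oB\). Since \(P+T=S+Q=E\), Theorem~\ref{thm:kneser} and (C1) give
\[\max\big\{|P|+|T|-1,\ |S|+|Q|-1\big\}\leq|E|=\gamma/m(L)\leq|S|+|T|.\]
By \eqref{eq:H} there are \(a\in P\) and \(b\in Q\) with \(a+b\notin E\), and necessarily \(a\notin S\) and \(b\notin T\). So equality holds throughout, which gives \(P=S\cup\{a\}\), \(Q=T\cup\{b\}\), \(f=\one_{S}\) and \(g=\one_{T}\). It follows that \(P+Q=E\cup\{a+b\}\), that \((P,Q,a,b)\) is a frame, and that the fibre is balanced.
\end{proof}

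\subsection{Aperiodic fibres}

\begin{prop}\label{prop:aperiodic}
If one of \(E(f,g_{\ast})\) and \(E(f_{\ast},g)\) does not agree almost everywhere with a periodic set, then the pair \(A,B\) is of circle type or of odometer type.
\end{prop}

\begin{proof}
By symmetry, assume this of \(E\coloneqq E(f,g_{\ast})\), and let \(S,T\) be the shadows of \(f,g_{\ast}\). By (C3) and Theorem~\ref{thm:kneser},
\[\gamma\geq\int h\,dm\geq m(E)\geq m(S)+m(T)\geq\gamma.\]
Hence \(f=\one_{S}\), \(g_{\ast}=\one_{T}\), \(h=\one_{E}\), and Theorem~\ref{thm:griesmer} applies. Since the shadows are solid, \(S\subseteq\oA\) and \(T\subseteq\oB\). By (C2), Lemma~\ref{lem:point} applies to every \(y\in Y\), and therefore
\begin{equation}\label{eq:contain}
\oB+L=T+L\quad\text{whenever }(L,a,b)\text{ frames }S,T.
\end{equation}

\subsubsection*{\textbf{Step~1}}
We show that alternative (1) of Theorem~\ref{thm:griesmer} gives the odometer type.

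\smallskip

By \eqref{eq:contain}, \(m(\oB)\leq\beta+m(L)\) with \(m(L)\) arbitrarily small. So \(m(\oB)=\beta\), and (C1) gives \(g=\one_{\oB}=g_{\ast}\). We may now apply (C2) and Lemma~\ref{lem:point} with the roles of \(S\) and \(T\) exchanged. This gives \(\oA+L=S+L\) for every framing triple, and hence \(m(\oA)=\alpha\).

For such a triple with \(L=K_{q}\), the quadruple \((A_{q},B_{q},a,b)\) is thus a frame, and the closed set \(\oA\) contains every class \(a'\in A_{q}\setminus\{a\}\). For every \(r\), the union of classes \(A_{r}\) contains both \(A\) and \(a'\), so the upper density of \(a'\setminus A\) is at most \(|A_{r}|/r-\alpha\). The infimum of these numbers is \(m(\oA)-\alpha=0\). Hence \(A\) fills \(a'\). The same argument applies to \(B\), so the pair is framed modulo \(q\), for arbitrarily large \(q\).

\subsubsection*{\textbf{Step~2}}
Assume now alternative (2), with data \((L,a,b,\chi,I,J)\). We show that \(E(f_{\ast},g)\) is not periodic modulo \(m\) either.

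\smallskip

Write \(L=K_{q}\), \(P=S+L\), \(Q=T+L\) and \(c=a+b\). Then
\begin{equation}\label{eq:frac}
q\alpha=|P|-1+|I|,\qquad q\beta=|Q|-1+|J|,
\end{equation}
and neither number is an integer. The group \(L\) is a near period of \(h\), and \(h=\one_{I+J}\circ\chi\) on \(c\).

We claim that every near period \(L'\) contains \(L\). Indeed, \(\chi(L\cap L')\) has finite index in \(\T\), so it equals \(\T\). Hence \(h\) is nonconstant on every coset of \(L'\) that meets \(c\). There is at most one such coset, which proves the claim.

If \(E(f_{\ast},g)\) were periodic modulo \(m\), then its measure would be less than \(\gamma\), because it is contained in \(E\) modulo \(m\). In both cases of the symmetric version of Lemma~\ref{lem:near}, we would obtain a near period \(L'\) such that \(\alpha\) or \(\beta\) lies in \(m(L')\Z\subseteq m(L)\Z\). This contradicts \eqref{eq:frac}.

\subsubsection*{\textbf{Step~3}}
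We show that, unless the pair is of odometer type, there is a closed arc \(I_{o}\) with \(|I_{o}|=|I|\) such that
\begin{equation}\label{eq:arcs}
A_{q}=P,\qquad B_{q}=Q,\qquad\chi(X\cap a)\subseteq I_{o},\qquad\chi(Y\cap b)\subseteq J.
\end{equation}

\smallskip

The assertions about \(B\) follow from \eqref{eq:contain} and Lemma~\ref{lem:point}. By Step~2, all of the above applies symmetrically to the shadows of \(f_{\ast},g\). By Step~1 we may assume that they satisfy alternative (2), with data \((L',a',b',\chi',I',J')\) and periodic sets \(P',Q'\). Then \(\oA+L'=P'\) and \(\chi'(X\cap a')\subseteq I'\).

Both \(L\) and \(L'\) are the smallest near period of \(h\). So \(L'=L\), and \(a'+b'=c\) is the exceptional coset. We have \(P\subseteq\oA+L=P'\) and \(Q'\subseteq\oB+L=Q\). Comparing \eqref{eq:frac} with its analogue for the primed data gives \(P'=P\), \(Q'=Q\) and \(|I'|=|I|\). By the uniqueness of the representation of \(c\), also \(a'=a\) and \(b'=b\).

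The elements of \(L\) that preserve \(E\cap c\) modulo \(m\) form the group \(L\cap\ker\chi\), and equally the group \(L\cap\ker\chi'\). Two continuous surjections \(L\to\T\) with the same kernel agree up to sign. Thus \(\chi\) differs from \(\pm\chi'\) by a constant on \(a\), and we take for \(I_{o}\) the corresponding translate of \(\pm I'\).

\subsubsection*{\textbf{Step~4}}
The homomorphism \(\chi\) is an element \(\vartheta\in\Gamma\) of infinite order. We show that \(\theta\coloneqq\lim_{j}\vartheta_{j}\) is irrational.

\smallskip

Applying \eqref{eq:arcs} to constant sequences gives
\begin{equation}\label{eq:std}
n\theta\in I_{o}\text{ for all }n\in A\cap a,\qquad n\theta\in J\text{ for all }n\in B\cap b.
\end{equation}
Suppose that \(\theta\) is rational, and write \(\vartheta_{j}=\theta+\epsilon_{j}\) with real \(\epsilon_{j}\to0\). Since \(\vartheta-\theta\) is a nonzero element of \(\Theta_{1}\), we have \(N_{j}|\epsilon_{j}|\to\infty\). The intermediate scale \(M_{j}\coloneqq1/|\epsilon_{j}|\) therefore satisfies \(M_{j}\to\infty\) and \(M_{j}/N_{j}\to0\). Let \(I_{\delta}\) be the \(\delta\)-neighborhood of \(I_{o}\), for a small \(\delta>0\). For \(\mathcal{U}\)-most \(j\),
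\begin{equation}\label{eq:inter}
n\theta+n\epsilon_{j}\in I_{\delta}\quad\text{for all }n\in A\cap a\cap[0,M_{j}],
\end{equation}
since otherwise a sequence of exceptions would give a point of \(X\cap a\) violating \eqref{eq:arcs}.

Let \(r\) be the order of \(q\theta\) in \(\T\). The class \(a\) splits into \(r\) classes modulo \(qr\). On each of them \(n\theta\) is constant, while \(n\epsilon_{j}\) goes once around the circle in equal steps as \(n\) runs up to \(M_{j}\). By \eqref{eq:inter}, each contains at most \((|I|+2\delta+o(1))M_{j}/(qr)\) points of \(A\cap[0,M_{j}]\). If \(A\) missed one of these classes, then letting \(\delta\to0\) would give
\[q\alpha\leq|P|-1+(1-1/r)|I|,\]
contrary to \eqref{eq:frac}. So \(A\) meets all of them, and by \eqref{eq:std} the arc \(I_{o}\) contains a coset of the subgroup of order \(r\). Hence \(|I|\geq1-1/r\), and likewise \(|J|\geq1-1/r\). As \(|I|+|J|<1\), we must have \(r=1\).

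Now \(n\theta\) is constant on \(a\). By \eqref{eq:inter}, the set \(A\cap a\) misses a subinterval of \([0,M_{j}]\) of length at least \((1-|I|-2\delta)M_{j}/2\). On this subinterval \(A\) has relative density at most \((|P|-1)/q+o(1)\). But the existence of \(d(A)\) forces this relative density to tend to \(\alpha\), and \(\alpha>(|P|-1)/q\). This contradiction shows that \(\theta\) is irrational.

\subsubsection*{\textbf{Step~5}}
We conclude that the pair is of circle type.

\smallskip

By \eqref{eq:arcs} and \eqref{eq:std},
\[A\subseteq(P\setminus a)\cup\{n\in a:n\theta\in I_{o}\}.\]
By equidistribution and \eqref{eq:frac}, the set on the right has density \(\alpha\), so \(A\) fills it. The same holds for \(B\). Hence the pair is framed modulo \(q\), and its cores have the required form, with the frequency \(q\theta\) and translates of the arcs \(I_{o}\) and \(J\).
\end{proof}

\section{Gluing the fibres}\label{sct:glue}

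\subsection{The base does not move}

In this subsection we assume \eqref{eq:H}, and that the pair is neither of circle type nor of odometer type. By Propositions~\ref{prop:periodic} and~\ref{prop:aperiodic}, every tight fibre then rests on a strict base or is balanced.

\begin{lem}\label{lem:compare}
Let \(T\) be a strict \(B\)-base. Then:
\begin{enumerate}
\item \(E(\varphi,\one_{T})=E_{T}\) whenever \(0\leq\varphi\leq\one_{\oA}\) and \(\int\varphi\,dm=\alpha\).
\item If the fibre over \(u\) rests on a \(B\)-base \(T'\), and \(h_{u}=1\) on \(E_{T}\), then \(T'=T\).
\item There are no strict \(A\)-bases and no balanced fibres.
\end{enumerate}
\end{lem}

\begin{proof}
Let \(L\) and \((P,Q,a,b)\) be the group and the frame of \(T\). By \eqref{eq:holes}, \(m(P)-\alpha<m(L)\). So \(\varphi\) has positive integral over every coset in \(P\), and \(E(\varphi,\one_{T})=P+T=E_{T}\). This proves (1).

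For (2), let \((P',Q',a',b')\) be the frame of \(T'\), and suppose that \(T\neq T'\). The two sets have equal measure and \(T\subseteq\oB\subseteq T'\cup b'\). So \(T\cap b'\) is a nonempty periodic subset of \(\oB\), and by \eqref{eq:XY} it contains a point \(y\in Y\). The set \((P\cap a')+y\) lies in both \(E_{T}\) and \(a'+b'\), so on it we have \(1=h_{u}=f_{u}(\cdot-y)\). Thus \(f_{u}=1\) on \(P\cap a'\). Since also \(f_{u}=1\) on \(P'\setminus a'\), we get \(f_{u}=1\) on \(P\cap P'\supseteq\oA\), contradicting Lemma~\ref{lem:notfull}.

For (3), suppose that \(S\) is a strict \(A\)-base. By (1) and its symmetric version, \(E_{T}=S+T=S+\oB\). So the group of \(S\) is \(L\), and \(S\) is \(P\) with one coset removed. This contradicts \(m(P)-\alpha<m(L)\). Next, suppose that the fibre over \(u\) is balanced, with bases \(S',T'\). Then \(h_{u}=1\) on \(S'+\oB\), which contains \(S'+T=E_{T}\). By (2), \(T'=T\), which is impossible because \(T'\) is not strict.
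\end{proof}

Exchanging \(A\) and \(B\) if necessary, we assume from now on that there is no strict \(A\)-base. Lemma~\ref{lem:compare}(3) permits this, and the choice does not depend on \((N_{j})\) or \(\mathcal{U}\).

\begin{prop}\label{prop:glue}
Suppose that \(\lim_{j}|(A+B)\cap[0,N_{j}]|/N_{j}\leq\gamma\). Then this limit equals \(\gamma\), and there is a \(B\)-base \(T\), with frame \((P,Q,a,b)\), such that
\begin{equation}\label{eq:glue}
\lim_{j}\frac{|(B\triangle T)\cap[0,N_{j}]|}{N_{j}}=0\quad\text{and}\quad\lim_{j}\frac{|((P\setminus a)\setminus A)\cap[0,N_{j}]|}{N_{j}}=0.
\end{equation}
\end{prop}

\begin{proof}
The hypothesis says that \(\int_{0}^{1}\int_{K}h_{u}\,dm\,du\leq\gamma\). Every tight fibre rests on a base, and so has \(\int h_{u}\,dm=\gamma\). Hence \(\int h_{u}\,dm\geq\gamma\) for almost every \(u\). It follows that equality holds, and that almost every fibre is tight. Each such fibre rests on a \(B\)-base \(T_{u}\). As \(g_{u}=\one_{T_{u}}\), the map \(u\mapsto T_{u}\) is measurable, and by Lemma~\ref{lem:finite} it takes finitely many values. It suffices to show that this map is constant almost everywhere, for then \eqref{eq:glue} follows by integrating \(f\) and \(g\) over periodic sets.

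Suppose first that there is a strict \(B\)-base. By Lemma~\ref{lem:compare}(3), almost every \(T_{t}\) is strict. By (C4) and Lemma~\ref{lem:compare}(1), \(h_{s+t}=1\) on \(E_{T_{t}}\) for almost every \((s,t)\). Lemma~\ref{lem:compare}(2) then gives \(T_{s+t}=T_{t}\) for almost every \((s,t)\), as required.

Suppose now that there is no strict base, so that almost every fibre is balanced. Write \(S_{u}\) for its \(A\)-base and \(a_{u},b_{u}\) for the distinguished cosets of its frame. Each of \(S_{u}\) and \(T_{u}\) determines the frame, and hence determines the other. Choose \(T\) such that \(W\coloneqq\{u:T_{u}=T\}\) has positive measure in every interval \((0,\epsilon)\), and let \(S\) be the corresponding \(A\)-base.

For almost every \((s,t)\in W\times W\) with \(u\coloneqq s+t<1\), condition (C4) gives \(h_{u}=1\) on \(S+T\), while \(h_{u}=0\) on \(a_{u}+b_{u}\). These two periodic sets are therefore disjoint, so \(S\cap a_{u}=\emptyset\) or \(T\cap b_{u}=\emptyset\). Since \(S\subseteq\oA\subseteq S_{u}\cup a_{u}\) and \(T\subseteq\oB\subseteq T_{u}\cup b_{u}\), we get \(S\subseteq S_{u}\) or \(T\subseteq T_{u}\). The measures agree, so the inclusion is an equality, and in either case \(u\in W\).

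Consequently the open set \(O\coloneqq\{\one_{W}\ast\one_{W}>0\}\cap(0,1)\) is contained in \(W\) up to a null set. It follows that \((O+O)\cap(0,1)\subseteq O\). Since \(O\) contains arbitrarily small numbers, it is dense in \((0,1)\). For any \(u\in(0,1)\), the sets \(O\) and \(u-O\) are then open and dense in \((0,u)\), so \(u\in O+O\). Hence \(O=(0,1)\), and \(W\) is conull.
\end{proof}

\subsection{Final proofs of Theorems~\ref{mthm:main},~\ref{mthm:scales} and~\ref{mthm:irr}}

\begin{proof}[Proof of Theorem~\ref{mthm:scales}]
Suppose the pair is neither of circle type nor of odometer type, and apply Proposition~\ref{prop:glue}. Pass to a subsequence along which the limits in \eqref{eq:glue} are ordinary limits. If \(K_{q}\) is the group of \(T\), then \(P=A_{q}\), \(Q=B_{q}\) and \(T=B_{q}\setminus\{b\}\). Along the subsequence, the pair is thus framed modulo \(q\), the core \(B[b]\) has density zero, and \(A+B\) has density \(\gamma\). The identity \eqref{eq:core}, computed along this subsequence, shows that \(A[a]+B[b]\) has the same density as \(A[a]\).
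\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:main}]
Suppose that \(d(A+B)=\gamma\). Then \(|A_{q}+B_{q}|\geq\gamma q\) for every \(q\), so either the pair is of periodic type or \eqref{eq:H} holds. Assume \eqref{eq:H}, and that the pair is neither of circle type nor of odometer type. Proposition~\ref{prop:glue} now applies to every sequence \(N_{j}\to\infty\). Therefore
\[\min_{T}\frac{|(B\triangle T)\cap[0,N]|}{N}\xrightarrow[N\to\infty]{}0,\]
where \(T\) ranges over the finitely many \(B\)-bases. Each of these ratios changes by \(O(1/N)\) when \(N\) increases by one, and distinct bases differ by a set of positive density. So the minimizing base \(T\) is eventually constant, and \(B\sim T\). The base in Proposition~\ref{prop:glue} is then this \(T\) for every sequence \((N_{j})\), and \eqref{eq:glue} shows that \(A\) fills \(P\setminus a\). Thus the pair is framed with \(d(B[b])=0\), and by \eqref{eq:core} it is of null type.

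Conversely, we check that each type gives \(d(A+B)=\gamma\).
\begin{enumerate}
\item In the periodic type, the upper density of \(A+B\) is at most \(\gamma\). Kneser's density theorem~\cite{Kn53} (see also~\cite[Ch.~I]{HR}) says that if \(\underline{d}(A+B)<\gamma\), then for some \(q\) the set \(A+B\) contains all but finitely many elements of the classes \(A_{q}+B_{q}\). This would give \(|A_{q}+B_{q}|<\gamma q\), which is excluded.
\item In the circle type, \(A[a]+B[b]\) lies in \(\{n:n\theta\in I+J\}\), which has density \(|I|+|J|\). For a finite set \(F\subseteq A[a]\), the density of \(F+B[b]\) is the measure of \(F\theta+J\). Since \(A[a]\theta\) is dense in \(I\), this can be made arbitrarily close to \(|I|+|J|\). Now apply \eqref{eq:core}.
\item If the pair is framed modulo \(q\), then \(\gamma\) and the upper and lower densities of \(A+B\) all lie between \((|A_{q}|+|B_{q}|-2)/q\) and \((|A_{q}|+|B_{q}|)/q\). In the odometer type we may let \(q\to\infty\).
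\item In the null type, the equation is immediate from \eqref{eq:core}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:irr}]
We have \(|A_{q}+B_{q}|/q\geq\underline{d}(A+B)=\gamma\), and \(\gamma\) is irrational, so \eqref{eq:H} holds. Apply Theorem~\ref{mthm:scales} to a sequence that realizes the lower density. The null type along a subsequence would give \(\alpha=(|A_{q}|-1)/q\) or \(\beta=(|B_{q}|-1)/q\), which is impossible. So the pair is of circle or odometer type, and \(d(A+B)\) exists by Theorem~\ref{mthm:main}.

In the circle type, choose \(\theta'\) with \(q\theta'=\theta\), and let \(\tau(n)=(n,n\theta')\in(\Z/q\Z)\times\T\). Put
\[W_{A}\coloneqq\big((A_{q}\setminus\{a\})\times\T\big)\cup\big(\{a\}\times(I+a_{o}\theta')\big),\]
and define \(W_{B}\) similarly. The assertions follow directly from the definition of a frame.

In the odometer type, let \(W_{A},W_{B}\) be the closures of \(A,B\) in \(\widehat{\Z}\). Whenever the pair is framed modulo \(q\), the set \(W_{A}\) lies between the unions of classes \(A_{q}\setminus\{a\}\) and \(A_{q}\), and the analogous statements hold for \(W_{B}\) and \(W_{A}+W_{B}\). Thus the measure of \(\partial W_{A}\) and the upper density of \((\N\cap W_{A})\setminus A\) are at most \(1/q\), the same is true for \(B\), and \(m_{H}(W_{A}+W_{B})\) is within \(2/q\) of \(m_{H}(W_{A})+m_{H}(W_{B})\). Letting \(q\to\infty\) completes the proof.
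\end{proof}

\appendix

\section{Fundamentals of shadows and frames}\label{app}

We first give the standard density point argument behind Lemma~\ref{lem:shadow}.

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Let \(V_{n}\) be symmetric identity neighborhoods shrinking to \(0\). For a Borel set \(U\), the functions \(x\mapsto m(U\cap(x+V_{n}))/m(V_{n})\) converge to \(\one_{U}\) in \(L^{1}\). Pass to a subsequence so that they converge almost everywhere, both for \(U=\{\varphi>0\}\) and for \(U=\{\psi>0\}\). Let \(S\) and \(T\) consist of the points of these two sets at which the limit is \(1\). They are solid and conull in the respective sets.

If \(x\in S\) and \(y\in T\), then for large \(n\) the set of \(v\in V_{n}\) with \(\varphi(x+v)\psi(y-v)>0\) has positive measure, so \(x+y\in E(\varphi,\psi)\). Conversely, if \(z\in E(\varphi,\psi)\), then \(S\cap(z-T)\) has positive measure, so \(z\in S+T\).
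\end{proof}

Next we explain how Theorem~\ref{thm:griesmer} is read off from~\cite{Gr14}, using the numbering of its arXiv version.

\begin{proof}[Proof of Theorem~\ref{thm:griesmer}]
By~\cite[Theorem~1.3, Corollaries~3.1 and~3.3]{Gr14}, sets \(S,T\) of positive measure with \(m(S+T)=m(S)+m(T)\) satisfy one of the following.
\begin{enumerate}
\item[(a)] \(S+L\approx S\) and \(T+L\approx T\) for some open subgroup \(L\); or the pair can be enlarged in measure without changing the measure of the sumset.
\item[(b)] The pair is framed by triples with \(m(L)\) arbitrarily small.
\item[(c)] The pair is framed by some \((L_{o},a,b)\), and \(S\cap a\) or \(T\cap b\) is null.
\item[(d)] The pair is framed by some \((L_{o},a,b)\), possibly with \(L_{o}=K\), and \(S\cap a\), \(T\cap b\) are conull subsets of translates of \(\chi^{-1}(I)\), \(\chi^{-1}(J)\). Here \(L\) is an open subgroup, \(\chi:L\to\T\) is a continuous surjective homomorphism, and \(I,J\) are closed arcs.
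\end{enumerate}
In case (a), \(S+T\) is periodic modulo \(m\), either directly or by Theorem~\ref{thm:kneser}. Case (c) is impossible for solid sets, and (b) is alternative (1).

In case (d), the arcs have positive length by solidity, and \(|I|+|J|<1\) because \(S+T\) is not periodic modulo \(m\). The preimage under \(\chi\) of the interior of \(I\) lies in one coset of \(L_{o}\), and its differences generate \(L\). So \(L\leq L_{o}\). Passing from \(L_{o}\) to \(L\) multiplies each of \(|P|-1\), \(|Q|-1\) and \(|P+Q|-1\) by \([L_{o}:L]\), and keeps the distinguished representation unique. Thus \(L\) frames the pair as well. Extending \(\chi\) to \(K\) and translating the arcs gives alternative (2).
\end{proof}

\end{document}
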